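\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\mo}{\mathsf{mod}}
\newcommand{\proj}{\mathsf{proj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
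\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\title[Transposes and $k$-torsionfree modules]{Base change of transposes and $k$-torsionfree modules along arbitrary finite ring homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi\colon R\to A$ be a finite homomorphism of two-sided Noetherian rings, and let $M$ be a finitely generated left $A$-module. Liu compared the transpose of $M$ over $A$ with a Gorenstein transpose of the syzygy $\Omega^n_R(M)$, assuming that $A$ has finite Gorenstein projective dimension over $R$ and that $\Ext_R^*(A,R)$ is concentrated in degree $n$. We give a comparison that holds for every $\varphi$ and every $n$ and contains Liu's theorem. We then prove that $M$ is $k$-torsionfree over $A$ if and only if $\Omega^n_R(M)$ is $(n+k)$-torsionfree over $R$, under conditions that require neither commutativity, nor local Gorensteinness, nor finite Gorenstein dimension. We also prove converses. In particular, for a module-finite algebra $A$ of grade $n$ over a commutative ring $R$, the Ext modules that measure torsionfreeness over the two rings agree for all $M$ exactly when $A$ has Gorenstein dimension $n$ over $R$ and $\Ext^n_R(A,R)$ is projective over $A$. Examples show that this characterization fails for noncentral homomorphisms.
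\end{abstract}

\maketitle

\section{Introduction}

The transpose and the $k$-torsionfree modules of Auslander and Bridger \cite{AB} underlie the theory of Gorenstein dimension, and it is natural to ask how they behave under a change of rings. For Gorenstein projective modules this question has been studied by Chen \cite{Chen} and by Liu and Ren \cite{LR}, among others. Zhao \cite{Zhao24} proved that restriction along a Frobenius extension preserves and reflects $k$-torsionfreeness, and has recently extended this to certain exact adjoint pairs \cite{Zhao26}. For restriction along $R\to A$, both of Zhao's results require $A$ to be projective over $R$.

The closest earlier work is that of Liu \cite{Liu}. Let $\varphi\colon R\to A$ be a finite homomorphism of Noetherian rings, let $n\geq 0$, and set $C=\Ext^n_R(A,R)$. Consider the conditions
\begin{itemize}
\item[(L1)] $\Gpd_R(A)<\infty$, and $\Ext^i_R(A,R)=0$ for all $i\neq n$;
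\item[(L2)] $C$ is projective as a left $A$-module.
\end{itemize}
Under (L1), \cite[Theorem 1.1]{Liu} gives, for each finitely generated $A$-module $M$, a surjection from a Gorenstein transpose of $\Omega^n_R(M)$ onto $\Tr_A(M)\otimes_AC$ whose kernel has projective dimension at most $n-1$. Its main application concerns the following property, where $k\geq 1$:
\begin{itemize}
\item[$(\mathrm T_k)$] a finitely generated $A$-module $M$ is $k$-torsionfree over $A$ if and only if $\Omega^n_R(M)$ is $(n+k)$-torsionfree over $R$.
\end{itemize}
By \cite[Corollary 1.2]{Liu}, (L1) and (L2) imply $(\mathrm T_k)$ if $n=0$, or if $R$ is commutative and $R_\p$ is Gorenstein whenever $\depth R_\p<n$. The purpose of this article is to determine which of these assumptions are needed.

In Section \ref{S3} we compare the transposes with no homological assumption on $\varphi$. In the statement, $\Tr_R\Omega_R^{-1}(N)$ stands for a projective module and $\Tr_R\Omega_R^{-2}(N)$ for zero.

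\begin{theorem}[See \ref{transpose}]\label{T1}
Let $\varphi\colon R\to A$ be any finite homomorphism of Noetherian rings, and let $n\geq0$. Let $0\to N\to P_1\to P_0\to M\to 0$ be an exact sequence of finitely generated $A$-modules with $P_0,P_1$ projective, and let $\Tr_A(M)$ be the associated transpose. For suitable projective resolutions over $R$, there are exact sequences of right $R$-modules
\begin{gather*}
0\longrightarrow K\longrightarrow T\longrightarrow \Tr_A(M)\otimes_A\Ext^n_R(A,R)\longrightarrow 0,\\
0\longrightarrow T\longrightarrow \Tr_R\Omega^n_R(M)\longrightarrow H\longrightarrow 0,\\
0\longrightarrow \Omega^1_{R^\op}\Tr_R\Omega^n_R(P_1)\longrightarrow H\longrightarrow \Tr_R\Omega^n_R(P_0)\longrightarrow 0,
\end{gather*}
where $K$ is the quotient of $\Tr_R\Omega^{n-2}_R(N)$ by a submodule of $\Ext^{n-1}_R(N,R)$. Moreover:
\begin{enumerate}
\item If $n\leq\grade_R(A)$, then $K$ has projective dimension at most $n-1$.
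\item If $\Gpd_R(A)\leq n$, then $T$ is a Gorenstein transpose of $\Omega^n_R(M)$.
\end{enumerate}
\end{theorem}

Condition (L1) says that the hypotheses of (1) and (2) hold together, and in that case one recovers Liu's theorem.

In Section \ref{S4} we turn to torsionfreeness. Write $\E^i_R(X)=\Ext^i_{R^\op}(\Tr_R(X),R)$, so that $X$ is $k$-torsionfree when $\E^i_R(X)=0$ for $1\leq i\leq k$.

\begin{theorem}[See \ref{transfer}]\label{T2}
Let $\varphi\colon R\to A$ be a finite homomorphism of Noetherian rings, let $0\leq n\leq\grade_R(A)$, and let $k\geq1$. Assume that
\begin{enumerate}
\item[(a)] $\Omega^n_R(A)$ is $(n+k)$-torsionfree over $R$;
\item[(b)] $\grade_{R^\op}\Tor_1^A(Y,C)\geq n+k$ for every finitely generated right $A$-module $Y$.
\end{enumerate}
Then, for every finitely generated $A$-module $M$, the module $\Omega^n_R(M)$ is $n$-torsionfree and
\[
\E^{n+i}_R(\Omega^n_R(M))\cong \E^i_A(M)\qquad(1\leq i\leq k).
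\]
In particular, $(\mathrm T_k)$ holds.
\end{theorem}

Condition (a) is the case $M=A$ of $(\mathrm T_k)$. When all $k$ are taken together, (b) is necessary for the canonical comparison maps to be bijective; see Theorem \ref{canonical} for the precise statement. Since (b) is automatic when $C$ is flat, we obtain the following.

\begin{corollary}[See \ref{flat}]\label{C1}
Let $0\leq n\leq\grade_R(A)$, and assume that $C$ is flat over $A$. Then $(\mathrm T_k)$ holds if and only if $\Omega^n_R(A)$ is $(n+k)$-torsionfree. In particular, {\rm(L1)} and {\rm(L2)} imply $(\mathrm T_k)$ for every $k$, every $n$, and every Noetherian ring $R$.
\end{corollary}

In Section \ref{S5} we prove stronger converses for Noetherian algebras. The first determines the exact range of $k$ under the hypothesis of Liu's theorem.

\begin{theorem}[See \ref{range}]\label{T3}
Let $R$ be a commutative Noetherian ring and $A$ a nonzero module-finite $R$-algebra satisfying {\rm(L1)}. For each $k\geq 1$, property $(\mathrm T_k)$ holds if and only if $C_\p$ is projective over $A_\p$ for all primes $\p$ of $R$ with $\depth R_\p<n+k$.
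\end{theorem}

The second shows that (L1) and (L2) can be recovered from their consequences.

\begin{theorem}[See \ref{characterization}]\label{T4}
Let $R$ be a commutative Noetherian ring, $A$ a nonzero module-finite $R$-algebra, and $n=\grade_R(A)$. The following are equivalent.
\begin{enumerate}
\item Conditions {\rm(L1)} and {\rm(L2)} hold.
\item The $R$-modules $\E^{n+i}_R(\Omega^n_R(M))$ and $\E^i_A(M)$ are isomorphic for all finitely generated $A$-modules $M$ and all $i\geq1$.
\item $(\mathrm T_k)$ holds for all $k\geq1$, and $\Gpd_R(A)<\infty$.
\item $(\mathrm T_k)$ holds for all $k\geq1$, and $\Ext^i_R(A,R)=0$ for $n<i<n+\dim_R A$.
\end{enumerate}
\end{theorem}

The isomorphisms in (2) are not assumed to be natural. The vanishing condition in (4) is empty when $\dim_RA\leq 1$; we have not decided whether it can be omitted in higher dimension. In Section \ref{S6} we show that, for noncentral homomorphisms, neither (L1) nor (L2) follows from $(\mathrm T_k)$ for all $k$.

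\section{Notation and Terminology}

Noetherian means left and right Noetherian. Modules are left modules, and right $R$-modules are regarded as $R^\op$-modules. We write $\mo(R)$ for the category of finitely generated $R$-modules, $\proj(R)$ for its subcategory of projective modules, and $\D(R)$ for the derived category. For a complex $X$ we have $X[1]_i=X_{i-1}$ and $\h^i(X)=\h_{-i}(X)$. The subcomplex $\cdots\to X_{j+1}\to\ker\partial_j\to0$ is denoted by $\tau_{\geq j}X$. Only the zero module has projective dimension at most $-1$.

Throughout, $R$ is Noetherian and $\varphi\colon R\to A$ is \emph{finite}, that is, $A$ is finitely generated over $R$ on each side. Thus $A$ is Noetherian. We write $(-)^*$ for $R$-duals and $(-)^\dagger$ for $A$-duals.

\begin{chunk}\label{tf}
\textbf{Transposes and $k$-torsionfree modules.}
Let $X\in\mo(R)$. A presentation $Q_1\to Q_0\to X\to0$ with $Q_i\in\proj(R)$ defines the \emph{transpose} $\Tr_R(X)=\Coker(Q_0^*\to Q_1^*)$. Transposes and syzygies $\Omega^j_R(X)$ are determined up to projective summands, and $X$ is a transpose of $\Tr_R(X)$. For $i\geq 1$ set $\E^i_R(X)=\Ext^i_{R^\op}(\Tr_R(X),R)$. If $\ev_X\colon X\to X^{**}$ is the evaluation map, then by \cite{AB}
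\[
\E^1_R(X)\cong\ker\ev_X,\quad \E^2_R(X)\cong\Coker\ev_X,\quad \E^i_R(X)\cong\Ext^{i-2}_{R^\op}(X^*,R)\ \ (i\geq3).
\]
The module $X$ is \emph{$k$-torsionfree} if $\E^i_R(X)=0$ for $1\leq i\leq k$; it is then a $k$-th syzygy. It is \emph{$\infty$-torsionfree} if it is $k$-torsionfree for all $k$.
\end{chunk}

\begin{chunk}\label{grade}
\textbf{Grade.}
Set $\grade_R(X)=\inf\{i\mid\Ext^i_R(X,R)\neq0\}$, with $\inf\emptyset=\infty$. If $R$ is commutative and $0\neq X\in\mo(R)$, this number is the length of a maximal $R$-regular sequence in the annihilator of $X$. It also equals $\inf\{\depth R_\p\mid\p\in\Supp X\}$; see \cite[Section 1.2]{BH}.
\end{chunk}

\begin{chunk}\label{gp}
\textbf{Gorenstein projective modules and Gorenstein transposes.}
A module $X\in\mo(R)$ is \emph{Gorenstein projective} if it is $\infty$-torsionfree and $\Ext^i_R(X,R)=0$ for all $i>0$. This property is preserved by extensions, syzygies and transposes. The Gorenstein projective dimension satisfies $\Gpd_R(X)\leq n$ if and only if $\Omega^n_R(X)$ is Gorenstein projective. Equivalently, $\Gpd_R(X)<\infty$ and $\Ext^i_R(X,R)=0$ for $i>n$. If $R$ is commutative local, $X\neq 0$ and $\Gpd_R(X)<\infty$, then $\Gpd_R(X)=\depth R-\depth X$. See \cite{AB,Chr} for these facts.

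A \emph{Gorenstein transpose} of $X$ is a module $\Coker(G_0^*\to G_1^*)$, where $G_1\to G_0\to X\to0$ is exact in $\mo(R)$ and the $G_i$ are Gorenstein projective. By \cite[Theorem 3.1]{HH}, a module in $\mo(R^\op)$ is a Gorenstein transpose of $X$ if and only if it embeds in a transpose of $X$ with Gorenstein projective cokernel.
\end{chunk}

\begin{chunk}\label{bimodule}
\textbf{The bimodule $C$.}
Fix $n\geq0$. For $X\in\mo(R)$ put $X^\vee=\Ext^n_R(X,R)$, and put $C=A^\vee$. This is an $A$-$R$-bimodule, finitely generated over $R^\op$. The action of $A$ is induced by right multiplication on $A$.

Let $I$ be an injective resolution of the left module $R$. For $M\in\mo(A)$ we have $\Hom_R(M,I)\cong\Hom_A(M,\Hom_R(A,I))$. Hence there are natural isomorphisms of right $R$-modules
\[
P^\vee\cong\Hom_A(P,C)\cong P^\dagger\otimes_AC\qquad(P\in\proj(A)).
\]
Suppose that $n\leq\grade_R(A)$. Then $\Hom_R(A,I)$ is a complex of injective $A$-modules in nonnegative cohomological degrees with no cohomology below degree $n$. Consequently
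\[
\grade_R(M)\geq n\quad\text{and}\quad M^\vee\cong\Hom_A(M,C),
\]
naturally in $M\in\mo(A)$. Compare \cite[Lemmas 3.3 and 3.4]{Liu}.
\end{chunk}

\section{Base change of transposes}\label{S3}

This section is devoted to Theorem \ref{T1}. As in \cite{Liu}, we start from the four-term exact sequence given by a presentation over $A$. We use mapping cones to assemble an $R$-projective resolution of $M$ from resolutions of the other three terms.

For a complex $Q$ of modules in $\proj(R)$, put $D^j(Q)=\Coker(Q_{j-1}^*\to Q_j^*)$. Then $D^j(Q[1])\cong D^{j-1}(Q)$, and there is an exact sequence
\begin{equation}\label{four}
0\to\h^j(Q^*)\to D^j(Q)\to Q_{j+1}^*\to D^{j+1}(Q)\to0.
\end{equation}
If $Q$ is a projective resolution of $X$, then $D^{j+1}(Q)=\Tr_R\Omega^j_R(X)$ for $j\geq0$. We take this as a definition for $j=-1$ and $j=-2$, where it gives $Q_0^*$ and $0$.

\begin{lemma}\label{snake}
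An exact sequence $0\to Q'\to Q\to Q''\to0$ of complexes of modules in $\proj(R)$ induces, for each $j$, an exact sequence
\[
\h^{j-1}(Q'^*)\to D^j(Q'')\to D^j(Q)\to D^j(Q')\to0.
\]
The first map is the connecting map into $\h^j(Q''^*)\subseteq D^j(Q'')$.
\end{lemma}

\begin{proof}
The sequence splits in each degree, so its dual is exact. Apply the snake lemma to the differentials from degree $j-1$ to degree $j$ of the dual. The resulting connecting map vanishes on coboundaries and induces the usual connecting map in cohomology.
\end{proof}

\begin{theorem}\label{transpose}
Let $n\geq0$, and let $0\to N\to P_1\xrightarrow{d}P_0\to M\to0$ be exact in $\mo(A)$ with $P_0,P_1\in\proj(A)$. Put $\Tr_A(M)=\Coker(d^\dagger)$. Some transpose $\Tr_R\Omega^n_R(M)$ has submodules $K\subseteq T\subseteq T'$ such that
\begin{align*}
K&\cong \Tr_R\Omega^{n-2}_R(N)/L, & T/K&\cong\Tr_A(M)\otimes_AC,\\
T'/T&\cong\Omega^1_{R^\op}\Tr_R\Omega^n_R(P_1), & \Tr_R\Omega^n_R(M)/T'&\cong\Tr_R\Omega^n_R(P_0),
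\end{align*}
where $L$ is a submodule of $\Ext^{n-1}_R(N,R)$. Moreover:
\begin{enumerate}
\item If $n\leq\grade_R(A)$, then $\pd_{R^\op}(K)\leq n-1$.
\item If $\Gpd_R(A)\leq n$, then $T$ is a Gorenstein transpose of $\Omega^n_R(M)$.
\item If $\Omega^n_R(A)$ is $\infty$-torsionfree, then $\E^i_R(\Omega^n_R(M))\cong\Ext^i_{R^\op}(T,R)$ for $i\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose resolutions $Q^0,Q^1,Q^N$ of $P_0,P_1,N$ by modules in $\proj(R)$. Let $X$ be the cone of a chain map $Q^1\to Q^0$ lifting $d$. Then $\h_0(X)=M$, $\h_1(X)=N$, and the other homology modules vanish. The comparison theorem gives a chain map $Q^N[1]\to\tau_{\geq1}X\subseteq X$ that is bijective on $\h_1$. Its cone $Q$ is a projective resolution of $M$ over $R$, and we have exact sequences
\[
0\to X\to Q\to Q^N[2]\to0,\qquad 0\to Q^0\to X\to Q^1[1]\to0.
\]
Lemma \ref{snake}, with $j=n+1$, yields exact sequences
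\begin{gather*}
\h^n(X^*)\xrightarrow{\ u\ } D^{n-1}(Q^N)\to D^{n+1}(Q)\xrightarrow{\ \rho\ }D^{n+1}(X)\to0,\\
P_0^\vee\xrightarrow{\ v\ }D^n(Q^1)\to D^{n+1}(X)\to D^{n+1}(Q^0)\to0.
\end{gather*}
The image $L$ of $u$ lies in $\Ext^{n-1}_R(N,R)$. Up to sign, $v$ is the map $d^\vee\colon P_0^\vee\to P_1^\vee\subseteq D^n(Q^1)$. Thus $D^{n+1}(X)$ has submodules
\[
B=P_1^\vee/\im v\ \subseteq\ B'=D^n(Q^1)/\im v,
\]
and $D^{n+1}(X)/B'\cong D^{n+1}(Q^0)$. By \ref{bimodule} we have $B\cong\Coker(d^\dagger\otimes_AC)\cong\Tr_A(M)\otimes_AC$. By \eqref{four}, $B'/B$ is a first syzygy of $D^{n+1}(Q^1)$. The submodules $K=\ker\rho$, $T=\rho^{-1}(B)$ and $T'=\rho^{-1}(B')$ of $D^{n+1}(Q)=\Tr_R\Omega^n_R(M)$ therefore have the stated quotients.

(1) By \ref{bimodule} we have $\grade_R(N)\geq n$. So $L=0$, and
\[
0\to(Q^N_0)^*\to\cdots\to(Q^N_{n-1})^*\to K\to0
\]
is exact. For $n=0$ this says that $K=0$.

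(2) The modules $\Omega^n_R(P_0)$ and $\Omega^n_R(P_1)$ are Gorenstein projective. Hence so is $H=\Tr_R\Omega^n_R(M)/T$, and \ref{gp} applies.

(3) The modules $\Omega^n_R(P_0)$ and $\Omega^n_R(P_1)$ are $\infty$-torsionfree, so $\Ext^i_{R^\op}(H,R)=0$ for all $i\geq1$. The long exact sequence of Ext gives the assertion.
\end{proof}

\begin{remark}
In general $T$ cannot be replaced by a Gorenstein transpose. Let $R$ be commutative and $n\leq\grade_R(A)$. For $M=A$ and $\Tr_A(M)=0$, the conclusion of \cite[Theorem 1.1]{Liu} says that some Gorenstein transpose $G$ of $\Omega^n_R(A)$ has projective dimension at most $n-1$. This already forces (L1).

Indeed, $\Supp C\subseteq\Supp A$, so $\grade_R(C)\geq n$. By \ref{gp} and Lemma \ref{bidual} below, $\Ext^i_R(G,R)\cong\E^i_R(\Omega^n_R(A))=0$ for $1\leq i\leq n$. Hence $G$ is projective. By \ref{gp} again, $\Tr_R\Omega^n_R(A)$ is Gorenstein projective, and so $\Gpd_R(A)\leq n$.
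\end{remark}

\section{Base change of $k$-torsionfree modules}\label{S4}

In this section we prove Theorem \ref{T2}, Corollary \ref{C1}, and a converse for arbitrary Noetherian rings. We assume throughout that $0\leq n\leq\grade_R(A)$. The left $R$-action on $\Ext_{R^\op}(-,R)$ comes from functoriality in the second variable, so all maps between such modules constructed below are $R$-linear.

The first lemma is a form of the generalized Auslander formula; compare \cite[Chapter 2]{AB} and \cite{HN}. We include a proof because we need the naturality.

\begin{lemma}\label{bidual}
For $X\in\mo(R)$ with $\grade_R(X)\geq n$, there is a map $\delta_X$, natural in $X$, that fits into an exact sequence
\begin{multline*}
0\to\Ext^{n-1}_{R^\op}(X^\vee,R)\to\E^{n+1}_R(\Omega^n_R(X))\to X\\
\xrightarrow{\ \delta_X\ }\Ext^n_{R^\op}(X^\vee,R)\to\E^{n+2}_R(\Omega^n_R(X))\to0.
\end{multline*}
Moreover, $\E^i_R(\Omega^n_R(X))\cong\Ext^{i-2}_{R^\op}(X^\vee,R)$ for $1\leq i\leq n$ and for $i\geq n+3$.
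\end{lemma}

\begin{proof}
Let $Q=(0\to Q_{n+1}\to\cdots\to Q_0\to0)$ be the initial part of a resolution of $X$ by modules in $\proj(R)$. The cohomology of $Q^*$ is $X^\vee$ in degree $n$, is $U=\Tr_R\Omega^n_R(X)$ in degree $n+1$, and is zero elsewhere. Dualizing the truncation triangle $X^\vee[-n]\to Q^*\to U[-n-1]\to{}$ gives a long exact sequence
\[
\h^{j-1}(Q)\to\Ext^{n+j-1}_{R^\op}(X^\vee,R)\to\Ext^{n+j+1}_{R^\op}(U,R)\to\h^j(Q)\to\Ext^{n+j}_{R^\op}(X^\vee,R).
\]
Here $\h^0(Q)=X$, and $\h^j(Q)=0$ for $j\neq0,-n-1$. The module $\h^{-n-1}(Q)$ maps to $\Ext^{-1}_{R^\op}(X^\vee,R)=0$. This gives the exact sequence and the isomorphisms. A map $X\to X'$ lifts to the resolutions and induces a morphism of truncation triangles. Hence $\delta_X$ is natural and independent of $Q$.
\end{proof}

\begin{chunk}\label{setup}
For $Y\in\mo(A^\op)$ put $W(Y)=\tau_{\geq1}(Y\otimes^{\rm L}_AC)\in\D(R^\op)$. Its homology in degree $j\geq1$ is $\Tor^A_j(Y,C)\cong\Tor_1^A(\Omega^{j-1}_{A^\op}(Y),C)$.

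Let $M\in\mo(A)$. Choose a presentation $P_1\to P_0\to M\to0$ with transpose $Y$, and a resolution $F\to M^\dagger$ by modules in $\proj(A^\op)$. Then
\[
\cdots\to F_1\to F_0\to P_0^\dagger\to P_1^\dagger
\]
is a projective resolution of $Y$. By \ref{bimodule}, the kernel of $P_0^\dagger\otimes_AC\to P_1^\dagger\otimes_AC$ is $\Hom_A(M,C)\cong M^\vee$. Therefore the natural morphism
\[
\theta_M\colon F\otimes_AC\longrightarrow M^\dagger\otimes_AC\longrightarrow\Hom_A(M,C)\cong M^\vee
\]
has cone $W(Y)[-1]$. It induces maps
\[
\theta^j_M\colon\Ext^j_{R^\op}(M^\vee,R)\longrightarrow\Ext^j_{R^\op}(F\otimes_AC,R).
\]
Let $J$ be an injective resolution of the right module $R$. The isomorphism
\[
\Hom_{R^\op}(F\otimes_AC,J)\cong\Hom_{A^\op}(F,\Hom_{R^\op}(C,J))
\]
gives a first quadrant spectral sequence, natural in $M$:
\begin{equation}\label{ss}
\Ext^p_{A^\op}(M^\dagger,\Ext^q_{R^\op}(C,R))\Longrightarrow\Ext^{p+q}_{R^\op}(F\otimes_AC,R).
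\end{equation}
Finally, put $V=\Ext^n_{R^\op}(C,R)$. Naturality of $\delta$ with respect to right multiplications shows that $\delta_A\colon A\to V$ is a map of $R$-$A$-bimodules.
\end{chunk}

\begin{theorem}\label{transfer}
Let $k\geq1$. Assume that $\Omega^n_R(A)$ is $(n+k)$-torsionfree and that $\grade_{R^\op}\Tor_1^A(Y,C)\geq n+k$ for all $Y\in\mo(A^\op)$. Then, for each $M\in\mo(A)$, the module $\Omega^n_R(M)$ is $n$-torsionfree, and there are isomorphisms of $R$-modules
\[
\E^{n+i}_R(\Omega^n_R(M))\cong\E^i_A(M)\qquad(1\leq i\leq k).
\]
In particular, $(\mathrm T_k)$ holds.
\end{theorem}

\begin{proof}
Apply Lemma \ref{bidual} to $X=A$. The first assumption shows that $\Ext^q_{R^\op}(C,R)=0$ for $q<n$ and for $n<q\leq n+k-2$. It also shows that $\delta_A$ is injective, and bijective if $k\geq2$. Thus \eqref{ss} gives
\begin{equation}\label{degenerate}
\Ext^{n+j}_{R^\op}(F\otimes_AC,R)\cong\Ext^j_{A^\op}(M^\dagger,V)\qquad(j\leq\max\{0,k-2\}),
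\end{equation}
where both sides vanish for $j<0$.

The cone $Z$ of $\theta_M$ has homology only in nonnegative homological degrees. By the second assumption, every homology module of $Z$ has grade at least $n+k$. The spectral sequence $\Ext^p_{R^\op}(\h_q(Z),R)\Rightarrow\Ext^{p+q}_{R^\op}(Z,R)$ then gives $\Ext^j_{R^\op}(Z,R)=0$ for $j<n+k$. Hence $\theta^j_M$ is injective for $j\leq n+k-1$ and bijective for $j\leq n+k-2$.

It follows that $\Ext^j_{R^\op}(M^\vee,R)=0$ for $j<n$. By Lemma \ref{bidual}, $\Omega^n_R(M)$ is $n$-torsionfree and $\E^{n+1}_R(\Omega^n_R(M))\cong\ker\delta_M$. We also obtain a natural injection
\[
c_M\colon\Ext^n_{R^\op}(M^\vee,R)\longrightarrow\Hom_{A^\op}(M^\dagger,V),
\]
which is bijective if $k\geq2$. For $M=A$ it is the identity of $V$. Naturality of $c$ and $\delta$ with respect to an $A$-linear map $f\colon M\to A$ gives $c_M(\delta_M(x))(f)=\delta_A(f(x))$ for $x\in M$. In other words,
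\begin{equation}\label{compatible}
c_M\circ\delta_M=\Hom_{A^\op}(M^\dagger,\delta_A)\circ\ev_M,
\end{equation}
where $\ev_M\colon M\to M^{\dagger\dagger}$ is the evaluation map over $A$.

Since $c_M$ and $\delta_A$ are injective, \eqref{compatible} gives $\ker\delta_M=\ker\ev_M$. This is the assertion for $i=1$. If $k\geq2$, then $c_M$ and $\delta_A$ are bijective, so $\Coker\delta_M\cong\Coker\ev_M$. This is the assertion for $i=2$. For $3\leq i\leq k$, Lemma \ref{bidual}, the bijection $\theta_M^{n+i-2}$ and \eqref{degenerate} give
\[
\E^{n+i}_R(\Omega^n_R(M))\cong\Ext^{n+i-2}_{R^\op}(M^\vee,R)\cong\Ext^{i-2}_{A^\op}(M^\dagger,A)\cong\E^i_A(M).\qedhere
\]
\end{proof}

\begin{corollary}\label{flat}
Assume that $C$ is flat over $A$. For each $k\geq 1$, property $(\mathrm T_k)$ holds if and only if $\Omega^n_R(A)$ is $(n+k)$-torsionfree. Under {\rm(L1)} and {\rm(L2)}, the conclusions of Theorem \ref{transfer} hold for all $k$.
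\end{corollary}

\begin{proof}
For necessity, take $M=A$. Sufficiency follows from Theorem \ref{transfer}, since $\Tor_1^A(-,C)=0$. Under (L1), the module $\Omega^n_R(A)$ is Gorenstein projective, hence $\infty$-torsionfree.
\end{proof}

\begin{remark}
Under (L1) and (L2), the isomorphisms of Theorem \ref{transfer} were proved in \cite[Lemma 4.3]{Liu} when $n=0$ or $R$ is commutative. In the commutative case, the local Gorenstein assumption in \cite[Corollary 1.2]{Liu} can also be removed by combining that lemma with \cite[Proposition 2.26]{AB}.
\end{remark}

\begin{example}\label{ci}
Let $x_1,\dots,x_n$ be a regular sequence of central elements in any Noetherian ring $R$, and let $A=R/(x_1,\dots,x_n)$. The Koszul complex shows that (L1) holds and that $C\cong A$. Thus the conclusions of Theorem \ref{transfer} hold for all $k$.
\end{example}

Liu's argument for \cite[Proposition 5.8]{Liu} now applies in greater generality.

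\begin{corollary}
Keep the assumptions of Theorem \ref{transfer}. If the $(n+k)$-torsionfree $R$-modules are closed under extensions, then so are the $k$-torsionfree $A$-modules.
\end{corollary}

\begin{proof}
By the horseshoe lemma, a short exact sequence in $\mo(A)$ induces a short exact sequence of $n$-th syzygies over $R$. Apply $(\mathrm T_k)$ to its three terms.
\end{proof}

\begin{chunk}
Assume that $\Omega^n_R(A)$ is $\infty$-torsionfree. Then $\delta_A$ identifies $A$ with $V$, and \eqref{degenerate} holds for all $j$. With no assumption on Tor, the maps $\theta_M^{n+j}$ become maps
\[
c^j_M\colon\Ext^{n+j}_{R^\op}(M^\vee,R)\longrightarrow\Ext^j_{A^\op}(M^\dagger,A),
\]
and $c^0_M\circ\delta_M=\ev_M$ as in \eqref{compatible}. Using Lemma \ref{bidual}, we define the \emph{comparison maps}
\[
\gamma^i_M\colon\E^{n+i}_R(\Omega^n_R(M))\longrightarrow\E^i_A(M)\qquad(i\geq1)
\]
as follows. The map $\gamma^1_M$ is the surjection onto $\ker\delta_M$ followed by the inclusion into $\ker\ev_M$. The map $\gamma^2_M\colon\Coker\delta_M\to\Coker\ev_M$ is induced by $c^0_M$. For $i\geq3$ we put $\gamma^i_M=c^{i-2}_M$. When Theorem \ref{transfer} applies, these are the isomorphisms constructed in its proof.
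\end{chunk}

\begin{theorem}\label{canonical}
Assume that $\Omega^n_R(A)$ is $\infty$-torsionfree. The following are equivalent.
\begin{enumerate}
\item For each $M\in\mo(A)$, the module $\Omega^n_R(M)$ is $n$-torsionfree and $\gamma^i_M$ is bijective for all $i\geq1$.
\item For each $Y\in\mo(A^\op)$, the right $R$-module $\Tor_1^A(Y,C)$ has infinite grade.
\end{enumerate}
If every nonzero module in $\mo(R^\op)$ has finite grade, these conditions hold if and only if $C$ is flat over $A$.
\end{theorem}

\begin{proof}
Theorem \ref{transfer} gives (2)$\Rightarrow$(1). Assume (1), and let $M\in\mo(A)$. Since $\Omega^n_R(M)$ is $n$-torsionfree and $\gamma^1_M$ is injective, Lemma \ref{bidual} gives $\Ext^j_{R^\op}(M^\vee,R)=0$ for $j<n$. Thus $c^j_M$ is bijective for $j<0$. Since $\gamma^1_M$ is surjective, $c^0_M$ maps $\im\delta_M$ isomorphically onto $\im\ev_M$. As $\gamma^2_M$ is bijective, so is $c^0_M$. For $j>0$ we have $c^j_M=\gamma^{j+2}_M$.

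Hence all the maps $\theta^j_M$ are bijective. Every $Y\in\mo(A^\op)$ is a transpose, so \ref{setup} gives $\RHom_{R^\op}(W(Y),R)=0$ for all $Y$. Now (2) follows from the truncation triangle
\[
W(\Omega^1_{A^\op}(Y))[1]\longrightarrow W(Y)\longrightarrow\Tor_1^A(Y,C)[1]\longrightarrow.
\]
The last assertion holds because $\Tor^A_1(Y,C)$ belongs to $\mo(R^\op)$.
\end{proof}

\section{Converses for Noetherian algebras}\label{S5}

The main results of this section are Theorems \ref{range} and \ref{characterization}, which give Theorems \ref{T3} and \ref{T4}. Here $R$ is commutative, $A\neq0$, the image of $\varphi$ is central, and $n=\grade_R(A)$. Thus $C$ is an $A$-$A$-bimodule that is finitely generated over $R$, and $\E^i_R$ and $\E^i_A$ commute with localization at primes of $R$. Depth and length are taken over $R$.

\begin{chunk}\label{reduction}
\textbf{Reduction to grade zero.}
Choose an $R$-regular sequence $x_1,\dots,x_n$ annihilating $A$, and put $S=R/(x_1,\dots,x_n)$. Let $X\in\mo(S)$. By Example \ref{ci}, $\Omega^n_R(X)$ is $n$-torsionfree and
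\[
\E^{n+i}_R(\Omega^n_R(X))\cong\E^i_S(X)\qquad(i\geq1).
\]
By Rees' lemma \cite[Lemma 3.1.16]{BH}, there are natural isomorphisms $\Ext^{n+i}_R(X,R)\cong\Ext^i_S(X,S)$. In particular, $C\cong\Hom_S(A,S)$ as bimodules. Also $\depth S_\p=\depth R_\p-n$ for $\p\in\Supp A$. By these facts and \ref{gp}, conditions (L1), (L2) and $(\mathrm T_k)$ are unchanged when $(R,n)$ is replaced by $(S,0)$.
\end{chunk}

\begin{lemma}\label{generator}
Assume that $A$ is reflexive over $R$ and that $C=A^*$ is projective as a left $A$-module. Then $C$ is a projective generator on both sides.
\end{lemma}

\begin{proof}
Projectivity, and the equality of the trace ideal with $A$, can be checked after completion at the maximal ideals of $R$. So we may assume that $R$ is complete local, and then the Krull--Schmidt theorem holds over $A$.

Write $\add(X)$ for the category of direct summands of finite direct sums of copies of $X$. The functors $(-)^\dagger$ and $(-)^*$ give dualities from $\add(A_A)$ to $\add({}_AA)$ and to $\add({}_AC)$, respectively. The last two categories therefore have the same finite number of indecomposable objects up to isomorphism. Since $\add({}_AC)\subseteq\add({}_AA)$, they are equal. Applying $(-)^*$ gives $\add(A_A)=\add(C_A)$.
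\end{proof}

\begin{lemma}\label{local}
Let $(R,\m)$ be local, and let $\Lambda$ be a module-finite $R$-algebra with $\depth\Lambda\geq t\geq 0$. Let $M\in\mo(\Lambda)$ be such that $\E^i_\Lambda(M)$ has finite length for all $i\geq1$. Then $\E^{t+1}_\Lambda(M)$ is isomorphic to
\[
N_\Lambda(M)=\bigcap_{f\in\Hom_\Lambda(M,\Lambda)}\ker\bigl(\h^t_\m(f)\colon\h^t_\m(M)\to\h^t_\m(\Lambda)\bigr).
\]
\end{lemma}

\begin{proof}
Let $G=(G^0\to G^1\to\cdots)$ be the $\Lambda$-dual of a resolution of $\Hom_\Lambda(M,\Lambda)$ by finitely generated free modules. Evaluation gives a morphism $M\to G$, and every $\Lambda$-linear map $M\to\Lambda$ factors through $M\to G^0$. Thus $N_\Lambda(M)$ is the kernel of $\h^t_\m(M)\to\h^t_\m(G^0)$.

Form a triangle $X\to M\to G\to X[1]$. By \ref{tf}, $\h^j(X)\cong\E^{j+1}_\Lambda(M)$ for $j\geq0$, and $\h^j(X)=0$ for $j<0$. These modules have finite length, so $\h^t_\m(X)\cong\E^{t+1}_\Lambda(M)$. Each $G^j$ has depth at least $t$. Hence $\h^{t-1}_\m(G)=0$ and $\h^t_\m(G)$ embeds in $\h^t_\m(G^0)$. The long exact sequence of local cohomology now identifies $\h^t_\m(X)$ with $N_\Lambda(M)$.
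\end{proof}

The next result is the key step. It shows that projectivity of $C$ is detected in a single degree by the transposes of simple modules.

\begin{proposition}\label{test}
Let $(R,\m)$ be local of depth $t$. Assume that $A$ is $\infty$-torsionfree over $R$, so that $n=0$ and $C=A^*$. The following are equivalent.
\begin{enumerate}
\item $C$ is projective over $A$.
\item $C$ is a $(t+1)$-th syzygy over $A$.
\item For each simple right $A$-module $Y$ and $M=\Tr_{A^\op}(Y)$, the modules $\E^{t+1}_R(M)$ and $\E^{t+1}_A(M)$ have the same length.
\end{enumerate}
\end{proposition}

\begin{proof}
The implication (1)$\Rightarrow$(2) is clear. Let $Y$ and $M$ be as in (3). Since $Y\m=0$, the module $M_\p$ is projective over $A_\p$ for all primes $\p\neq\m$. Hence $\E^i_A(M)$ and $\E^i_R(M)$ have finite length for all $i\geq1$.

(2)$\Rightarrow$(3). The module $A$ is a $(t+1)$-th syzygy over $R$. By the depth lemma, $\depth A\geq t$, and there is an $R$-linear injection $\beta\colon A\to R^b$ whose cokernel has depth at least $t$. Similarly, (2) gives an $A$-linear injection $\alpha\colon C\to A^a$ whose cokernel has depth at least $t$. So $\h^t_\m(\alpha)$ and $\h^t_\m(\beta)$ are injective.

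Composing $A$-linear maps $M\to A$ with $\beta$ shows that $N_R(M)\subseteq N_A(M)$. Conversely, each $R$-linear map $M\to R$ factors through an $A$-linear map $M\to C$ by adjunction. Composing the latter with $\alpha$ shows that $N_A(M)\subseteq N_R(M)$. Now apply Lemma \ref{local} with $\Lambda=R$ and with $\Lambda=A$.

(3)$\Rightarrow$(1). Use a presentation of $M$ for which $\Tr_A(M)=Y$. Theorem \ref{transpose}, with $n=0$, gives
\[
\E^{t+1}_R(M)\cong\Ext^{t+1}_R(Y\otimes_AC,R).
\]
Since $A$ is $\infty$-torsionfree, evaluation gives $A\cong\RHom_R(C,R)$ in $\D(A^\op)$. Hence
\[
\RHom_{A^\op}(Y,A)\cong\RHom_R(Y\otimes^{\rm L}_AC,R).
\]
Compute $Y\otimes^{\rm L}_AC$ using a projective resolution of $C$ over $A$. Since $R$ acts centrally, the result is a complex of vector spaces over $R/\m$. It is therefore isomorphic in $\D(R)$ to $\bigoplus_{j\geq0}\Tor_j^A(Y,C)[j]$. It follows that
\[
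\E^{t+1}_A(M)=\Ext^{t+1}_{A^\op}(Y,A)\cong\bigoplus_{j=0}^{t+1}\Ext^{t+1-j}_R(\Tor^A_j(Y,C),R).
\]
The summand with $j=0$ is $\E^{t+1}_R(M)$. Equality of the finite lengths forces $\Ext^t_R(\Tor^A_1(Y,C),R)=0$. As $\Ext^t_R(R/\m,R)\neq0$, we get $\Tor^A_1(Y,C)=0$.

This holds for every simple right $A$-module $Y$. After completing $R$, the module $C$ has a projective cover, whose kernel is zero by this vanishing and Nakayama's lemma. Thus $C$ is projective.
\end{proof}

\begin{theorem}\label{range}
Let $k\geq1$. Assume that $\Omega^n_R(A)$ is $\infty$-torsionfree and that $\Ext^i_R(A,R)=0$ for $n<i<n+k-1$; both assumptions hold under {\rm(L1)}. The following are equivalent.
\begin{enumerate}
\item Property $(\mathrm T_k)$ holds.
\item $\E^{n+i}_R(\Omega^n_R(M))\cong\E^i_A(M)$ for all $M\in\mo(A)$ and $1\leq i\leq k$.
\item $C_\p$ is projective over $A_\p$ for all primes $\p$ with $\depth R_\p<n+k$.
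\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{reduction} we may assume that $n=0$. Then (2)$\Rightarrow$(1) is clear.

(3)$\Rightarrow$(2). For $Y\in\mo(A^\op)$, the module $\Tor^A_1(Y,C)$ is supported at primes $\p$ with $\depth R_\p\geq k$. By \ref{grade} it has grade at least $k$, and Theorem \ref{transfer} applies.

(1)$\Rightarrow$(3). The $R$-module $C=A^*$ is reflexive, with $C^*\cong A$. Also $\E^i_R(C)\cong\Ext^{i-2}_R(A,R)=0$ for $3\leq i\leq k$. So $C$ is $k$-torsionfree over $R$. By $(\mathrm T_k)$ it is $k$-torsionfree over $A$, and hence a $k$-th syzygy over $A$. Let $\p\in\Supp A$ with $t=\depth R_\p<k$. Then $C_\p$ is a $(t+1)$-th syzygy over $A_\p$, so it is projective by Proposition \ref{test}.
\end{proof}

\begin{remark}
(1) Suppose that $R$ is Gorenstein local and $A$ is commutative, local and Cohen--Macaulay. Then $C$ is the canonical module of $A$, and (3) says that $A$ is Gorenstein in codimension $k-1$. In this case the equivalence of (1) and (3) is known; see \cite{MTT}. Related results on semidualizing modules are in \cite{AI}, and grade criteria for the torsionfreeness of individual modules over Noetherian algebras are in \cite{Otake}.

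(2) The bound $n+k$ on the grade in Theorem \ref{transfer} cannot be lowered. In the situation of (1), take $A$ of dimension $k-1$, not Gorenstein, but Gorenstein on its punctured spectrum. Every $\Tor_1^A(Y,C)$ then has finite length, hence grade at least $n+k-1$, while $(\mathrm T_k)$ fails.
\end{remark}

\begin{theorem}\label{characterization}
The following are equivalent.
\begin{enumerate}
\item Conditions {\rm(L1)} and {\rm(L2)} hold.
\item $\E^{n+i}_R(\Omega^n_R(M))\cong\E^i_A(M)$ as $R$-modules for all $M\in\mo(A)$ and $i\geq1$.
\item $(\mathrm T_k)$ holds for all $k\geq1$, and $\Gpd_R(A)<\infty$.
\item $(\mathrm T_k)$ holds for all $k\geq1$, and $\Ext^i_R(A,R)=0$ for $n<i<n+\dim_RA$.
\end{enumerate}
These conditions hold for $A$ if and only if they hold for $A^\op$.
\end{theorem}

\begin{proof}
By Corollary \ref{flat}, (1) implies (2) and (3).

(3)$\Rightarrow$(4). Taking $M=A$ shows that $X=\Omega^n_R(A)$ is $\infty$-torsionfree. Hence $\depth X_\p\geq\depth R_\p$ for all $\p$. Since $X_\p$ has finite Gorenstein projective dimension, it is Gorenstein projective by \ref{gp}. Thus $\Ext^i_R(A,R)=0$ for all $i>n$.

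It remains to deduce (1) from (2), and from (4). By \ref{reduction} we may assume that $n=0$. In both cases, taking $M=A$ shows that $A$ is $\infty$-torsionfree over $R$. We claim that $C_\p$ is projective over $A_\p$ for each $\p\in\Supp A$. Put $t=\depth R_\p$.

Suppose that (2) holds. Every finitely generated $A_\p$-module is the localization of a module in $\mo(A)$. So condition (3) of Proposition \ref{test} holds for $R_\p\to A_\p$, and the claim follows.

Suppose that (4) holds. Since $A_\p$ is a nonzero $t$-th syzygy over $R_\p$, we have $t\leq\depth A_\p\leq\dim_RA$. Thus $\Ext^i_R(A,R)=0$ for $0<i<t$. Theorem \ref{range}, with $k=t+1$, gives the claim.

In both cases $C$ is projective over $A$, which is (L2). By Lemma \ref{generator}, $A$ is a direct summand of some $C^r$. For $i>0$ we have $\Ext^i_R(C,R)\cong\E^{i+2}_R(A)=0$, and therefore $\Ext^i_R(A,R)=0$. So $A$ is Gorenstein projective over $R$, which is (L1).

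Finally, (L1) depends only on the $R$-module $A$. In its presence, (L2) is left-right symmetric by \ref{reduction} and Lemma \ref{generator}.
\end{proof}

\section{Noncentral homomorphisms}\label{S6}

We now show that Theorem \ref{characterization} does not extend to arbitrary finite homomorphisms. In all three examples $n=0$, and the rings are finite-dimensional algebras over a field $\Bbbk$. In the first, Theorem \ref{transfer} applies for all $k$ although both parts of (L1) fail.

\begin{example}
For a suitable field $\Bbbk$, Jorgensen and \c{S}ega \cite{JS} construct a commutative local finite-dimensional $\Bbbk$-algebra $R$ and a reflexive $R$-module $L$ such that $\Ext^i_R(L,R)=0$ and $\Ext^i_R(L^*,R)\neq0$ for all $i>0$. Thus $X=L^*$ is $\infty$-torsionfree.

Let $\varphi\colon R\to A=\End_\Bbbk(X)$ be the structure map. As a left $R$-module, $A$ is a direct sum of copies of $X$. Since $A$ is semisimple, $C$ is projective. Theorem \ref{transfer} therefore applies for all $k$, and conditions (2) and (4) of Theorem \ref{characterization} hold. However, $\Ext^i_R(A,R)\neq0$ for all $i\geq 0$, and so $\Gpd_R(A)=\infty$.
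\end{example}

In the second example, (L1) and all the properties $(\mathrm T_k)$ hold, but (L2) fails.

\begin{example}
Let $A$ be an algebra of global dimension two, and let $N$ be a first syzygy of a module of projective dimension two. Then $N$ is torsionless and $\pd_A(N)=1$. Consider the projection
\[
\varphi\colon R=\begin{pmatrix}A&N\\0&\Bbbk\end{pmatrix}\longrightarrow A,
\]
and let $e$ be the idempotent of the upper left corner. Then $A\cong Re$ is projective over $R$, while $C\cong eR\cong A\oplus N$ is not projective over $A$.

An $A$-module that embeds in $R^r$ embeds in $(eR)^r$, and hence in a free $A$-module. Conversely, $A$ embeds in $R$ as an $R$-module. This proves $(\mathrm T_1)$.

The only simple $R$-module that is not an $A$-module has first syzygy $N$. So $R$ also has global dimension two. For $k\geq2$, the $k$-torsionfree modules over either ring are therefore the projective modules. An $A$-module is projective over $A$ if and only if it is projective over $R$. Hence $(\mathrm T_k)$ holds for all $k$.
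\end{example}

The last example shows that the infinite grade condition in Theorem \ref{canonical} cannot always be replaced by flatness.

\begin{example}
Let $R$ be an algebra with a nonzero module $Z\in\mo(R^\op)$ of infinite grade. A projective presentation $Q_1\to Q_0\to Z\to0$ gives an exact sequence
\[
0\to Q_0^*\to Q_1^*\to X\to0.
\]
The module $X$ is $\infty$-torsionfree, because $Z$ is a transpose of $X$. The two maps in this sequence define an $R$-linear endomorphism $\varepsilon$ of $U=Q_0^*\oplus Q_1^*\oplus X$ with $\ker\varepsilon=\im\varepsilon$. Thus $U$ is free over $B=\Bbbk[\varepsilon]/(\varepsilon^2)$. Let $\varphi\colon R\to A=\End_B(U)$ be the structure map.

The algebra $A$ is a matrix algebra over $B$. So it is self-injective, and its indecomposable modules are $U$ and $\varepsilon U$. Both are $\infty$-torsionfree over $R$, since $\varepsilon U\cong Q_0^*\oplus X$. Hence $\E^i_R(M)=0=\E^i_A(M)$ for all $M\in\mo(A)$ and $i\geq1$, and all comparison maps are bijective.

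On the other hand, apply $\Hom_A(-,C)\cong(-)^*$ to the exact sequence $U\xrightarrow{\varepsilon}U\xrightarrow{\varepsilon}U$. The resulting complex has middle homology $Z\neq0$. Thus $C$ is not injective over $A$, and therefore it is not flat.
\end{example}

\begin{remark}
Let $R$ be a finite-dimensional algebra. By Theorem \ref{canonical} and the last example, condition (1) of that theorem forces $C$ to be flat, for every $\varphi$ with source $R$, exactly when all nonzero modules in $\mo(R^\op)$ have finite grade. The latter statement is the strong Nakayama conjecture for $R^\op$. A counterexample to that conjecture is given in the recent preprint \cite{OAI}; none of the theorems above depends on it.
\end{remark}

\end{document}
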